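\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\boldhead}[1]{\par\bigskip\noindent{\bfseries #1}\par\nopagebreak\noindent\ignorespaces}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\id}{id}

\title{Flat germs of diffeomorphisms have no small actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

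\begin{abstract}
We prove that the group of germs of smooth diffeomorphisms infinitely tangent to the identity along a compact set has no nontrivial action on a Hausdorff space of weight less than the continuum. In particular, every homomorphism from the group of smooth germs at the origin of $\R^n$ to a separable group factors through Taylor series. As applications, we answer a question of K.~Mann on actions of the group of flat diffeomorphisms of the interval, and extend the automatic continuity theorem of S.~Hurtado to diffeomorphisms that are flat along a boundary.
\end{abstract}

\section{Introduction}

\begin{definition}
A $C^\infty$ diffeomorphism is \emph{flat} along a set $K$ if it has the same infinite jet as the identity at every point of $K$. For a compact subset $K$ of a manifold $M$, we write $\F(M,K)$ for the group of germs along $K$ of such diffeomorphisms.
\end{definition}

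Groups of diffeomorphisms with a fixed point have many homomorphisms that come from derivatives at that point. For instance, $\Diff_+[0,1]$ acts on the line by translations, through $g\mapsto\log g'(0)$. It is natural to ask whether the germ at a fixed point can influence an action in any other way.

Without fixed points, actions on one-manifolds are understood. Call a homomorphism $\Phi$ from a subgroup of $\Homeo_+(0,1)$ to $\Homeo(N)$ \emph{topologically diagonal} if there is a possibly empty family of embeddings $\phi_i:(0,1)\to N$ with disjoint images, such that $\Phi(g)$ equals $\phi_ig\phi_i^{-1}$ on the image of $\phi_i$ and is the identity elsewhere. Throughout, diffeomorphisms are $C^\infty$ unless stated otherwise, and $\Diff_c$ denotes those that are isotopic to the identity by a compactly supported isotopy. The following theorem extends the results of \cite{M1}.

\begin{theorem}[Chen--Mann \cite{CM}]\label{CM thm}
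If $N$ is the line or the circle, every homomorphism $\Diff_c(0,1)\to\Homeo(N)$ is topologically diagonal.
\end{theorem}

Let $G^\infty$ be the group of diffeomorphisms of $[0,1]$ that are flat at $0$ and $1$. Mann \cite{M1} asked whether there is a homomorphism $G^\infty\to\Diff^r_c(\R)$ that is not topologically diagonal. The difficulty lies in the quotient $G^\infty/\Diff_c(0,1)$, which is a group of flat germs. It is perfect, by a theorem of Sergeraert \cite{Se}, but it is far from simple: rates of decay of $g(x)-x$ define many normal subgroups. So one has to rule out actions of all its quotients.

We do this in every dimension and for a large class of spaces. Call an action \emph{small} if it is an action by homeomorphisms on a Hausdorff space that has a base of cardinality less than $2^{\aleph_0}$. No continuity in the group variable is assumed. Actions on manifolds, on separable metric spaces and on countable sets are all small.

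\begin{theorem}\label{main thm}
Let $K$ be a compact subset of a smooth manifold $M$ without boundary. Every small action of $\F(M,K)$ is trivial.
\end{theorem}

The bound is sharp, since $\F(M,K)$ has at most $2^{\aleph_0}$ elements and acts on itself. For a point we obtain the following. (Topological groups are always assumed Hausdorff.)

\begin{corollary}\label{taylor cor}
A germ of a diffeomorphism of $(\R^n,0)$ lies in the kernel of every homomorphism from the group of such germs to a separable topological group if and only if it is flat.
\end{corollary}

\begin{proof}
A germ that is not flat survives in a finite jet group, which is a Lie group. Conversely, a separable group embeds in a product of second countable groups \cite{Gu}. Each of these acts on itself by translations, so Theorem \ref{main thm} applies.
\end{proof}

\boldhead{Actions on one-manifolds}
The answer to Mann's question is negative, even for actions by homeomorphisms.

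\begin{theorem}\label{diagonal thm}
If $N$ is the line or the circle, every homomorphism $G^\infty\to\Homeo(N)$ is topologically diagonal.
\end{theorem}

\boldhead{Automatic continuity}
For a compact connected manifold $W$ with boundary, let $G^\infty(W)$ be the group of diffeomorphisms flat along $\partial W$, with the $C^\infty$ topology. A homomorphism defined on $\Diff_c(\Int W)$ is \emph{weakly continuous} if, for each compact $C\subset\Int W$, it is continuous on the subgroup of elements supported in $C$.

\begin{theorem}\label{continuity thm}
A homomorphism from $G^\infty(W)$ to a separable topological group is continuous as soon as its restriction to $\Diff_c(\Int W)$ is weakly continuous. In particular, for every closed manifold $N$, every homomorphism $G^\infty(W)\to\Diff_c(N)$ is continuous.
\end{theorem}

The second statement follows from the first and from Hurtado's theorem that all homomorphisms $\Diff_c(M)\to\Diff_c(N)$ are weakly continuous \cite[Theorem 1.2]{Hu}. We do not decide whether homomorphisms from $\Diff_c(M)$ to arbitrary separable groups are weakly continuous; see \cite[Question 5.8]{M3}.

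\boldhead{Earlier work}
Epstein and Thurston \cite{ET} showed that flat germs act trivially on the fibers of natural bundles. There the action is part of a functor on manifolds. For abstract actions, the closest results concern homeomorphisms. Mann proved that germs of increasing homeomorphisms of the line have no nontrivial action on the line \cite{M2}, and that germs of orientation-preserving homeomorphisms of $\R^n$ have no nontrivial homomorphism to a separable group \cite{M3}. These groups are simple, and their elements can compress supports at will. A flat germ has derivative tending to the identity, so it compresses nothing.

Like \cite{M2}, we use maps that commute with a translation. The new point is to use continuum many periods at once, all of them smaller than any power of the distance to $K$. Section \ref{finite sec} shows that Theorems \ref{main thm} and \ref{diagonal thm} are false in class $C^r$ for $2\le r<\infty$.

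\section{Properties of flat germs}

In this section we reduce Theorem \ref{main thm} to a statement about sequences of diffeomorphisms of $\R^n$. We then prove a counting lemma, which is the only place where the smallness of an action is used. Our convention is $[f,g]=fgf^{-1}g^{-1}$.

\subsection{Negligible sequences}

For a compactly supported diffeomorphism $g$ of $\R^n$, let $\|g\|_k$ be the $C^k$ norm of $g-\id$. By the chain rule, for each $k\ge1$ there is $C_k\ge1$ such that
\begin{equation}\label{estimates}
\|fg\|_k\le\|g\|_k+C_k\|f\|_k\quad\text{and}\quad\|g^{-1}\|_k\le C_k\|g\|_k\qquad\text{if }\|g\|_k\le\tfrac12 .
\end{equation}
Similarly, $\|hgh^{-1}\|_k\le C\|g\|_k$ for such $g$, if $g$ is supported in a fixed compact set and $h$ ranges over a compact family of diffeomorphisms. If $u$ has compact support and $\sup\|Du\|<1$, then $\id+u$ lies in $\Diff_c(\R^n)$, by the linear isotopy.

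\begin{definition}
A \emph{scale} is a sequence $\rho=(\rho_j)$ of positive numbers tending to $0$. A sequence of numbers $(a_j)$ is \emph{$\rho$-negligible} if $a_j=O(\rho_j^N)$ for every $N$. A sequence of diffeomorphisms $(g_j)$ of $\R^n$ is \emph{$\rho$-negligible} if their supports lie in a common compact set and $(\|g_j\|_k)$ is $\rho$-negligible for every $k$. Let $P_\rho$ be the set of these sequences, two of them being identified if they agree for all large $j$.
\end{definition}

By \eqref{estimates}, $P_\rho$ is a group. It is normalized by any fixed diffeomorphism of $\R^n$ and by any bounded sequence of translations. All statements about the terms of a sequence are meant for large $j$.

\begin{lemma}\label{scale lemma}
Given finitely many $\rho$-negligible sequences, there is a $\rho$-negligible scale $\sigma_j=2^{-u_j}$, with $u_j\in\Z$, such that the given sequences are $\sigma$-negligible. Moreover $P_\sigma\subset P_\rho$.
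\end{lemma}

\begin{proof}
There are integers $N_j\to\infty$ such that the $j$th term of each given sequence, measured by $|\cdot|$ or by $\|\cdot\|_{N_j}$, is at most $\rho_j^{N_j^2}$. Choose $\sigma_j$ with $\rho_j^{N_j}\le\sigma_j<2\rho_j^{N_j}$. Then the $j$th terms are at most $\sigma_j^{N_j}$. The inclusion holds because $\sigma_j\le\rho_j$.
\end{proof}

\subsection{Fragmentation}

We use the standard fragmentation formula. Let $f=\id+u$, and let $\lambda_1,\dots,\lambda_m$ be a partition of unity such that the maps $f^{(c)}=\id+(\lambda_1+\dots+\lambda_c)u$ are diffeomorphisms. Put $f^{(0)}=\id$. Then
\begin{equation}\label{frag}
f=f_1\cdots f_m,\qquad\text{where }f_c=(f^{(c-1)})^{-1}f^{(c)},
\end{equation}
and $f_c(x)=x$ whenever $\lambda_c(x)u(x)=0$. On a Riemannian manifold the same holds with $\exp\circ\,u$ in place of $\id+u$.

Now let $M$ be a closed $n$-manifold and $K\subset M$ a closed set. Let $G(M,K)$ be the Polish group of diffeomorphisms of $M$ that are flat along $K$. The chart $u\mapsto\exp\circ\,u$ identifies a neighborhood of the identity in this group with a convex set of vector fields vanishing to infinite order along $K$. So the identity component $G_0$ is open. It contains $\D=\Diff_c(M\setminus K)$ as a normal subgroup.

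\begin{proposition}\label{generation prop}
The group $G_0/\D$ is generated by the images of homomorphisms $P_\rho\to G_0/\D$, for various scales $\rho$.
\end{proposition}

\begin{proof}
We first describe the homomorphisms. Identify a chart of $M$ with $\R^n$. Let $Q_j$ be disjoint open cubes in a bounded part of the chart, disjoint from $K$, with side lengths $\rho_j\to0$. Let $\theta_j:\R^n\to Q_j$ be a fixed diffeomorphism onto $(0,1)^n$, followed by a homothety and a translation. For $g\in P_\rho$ and large $j_0$, define a map to be $\theta_jg_j\theta_j^{-1}$ on $Q_j$ for $j\ge j_0$, and the identity elsewhere. The pieces have disjoint supports and tend to the identity in every $C^k$ norm. So this map is a $C^\infty$ limit of elements of $\D$, and it lies in $G_0$. Its class modulo $\D$ does not depend on the large integer $j_0$. This defines a homomorphism $P_\rho\to G_0/\D$.

The group $G_0$ is generated by elements as $C^1$-close to the identity as we please. By \eqref{frag}, it suffices to treat such an element $f=\id+u$ that is supported in a compact subset of a chart $\R^n$. Let $K'$ be the part of $K$ in the chart. If $K'$ is empty, then $f\in\D$. Otherwise, Whitney's construction \cite[Chapter VI]{St} gives open cubes $Q_j$ covering $\R^n\setminus K'$, with side lengths $d_j$, and a partition of unity $(\varphi_j)$, such that:
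\begin{itemize}
\item[i)] $\dist(x,K')$ is comparable to $d_j$ for $x\in Q_j$;
\item[ii)] each cube meets a bounded number of others;
\item[iii)] $\varphi_j$ is supported in the cube concentric with $Q_j$ of side $\frac{15}{16}d_j$, and $|D^k\varphi_j|=O(d_j^{-k})$.
\end{itemize}
The constants depend only on $n$ and $k$. We keep only the cubes that meet $\supp u$. They lie in a bounded set, and only finitely many exceed any given size. By ii), we can color them with a bounded number of colors so that cubes of the same color are disjoint. Let $\lambda_c$ be the sum of the $\varphi_j$ of color $c$.

By Taylor's theorem, each derivative of $u$ is $O(\dist(x,K')^N)$ for every $N$. Hence $\lambda_cu$, extended by zero on $K'$, is smooth and vanishes to infinite order there. Also $|u(x)|\le\|f\|_1\dist(x,K')$, so the $C^1$ norm of $\lambda_cu$ is $O(\|f\|_1)$. Thus \eqref{frag} applies, and its factors $f_c$ are flat along $K$ and $C^1$-close to the identity.

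The factor $f_c$ is the identity outside the cubes of color $c$. In each of these cubes it is supported in $\supp\varphi_j$. If there are finitely many such cubes, then $f_c\in\D$. Otherwise enumerate them and let $\rho_j$ be their side lengths. By i) and flatness, the sequence $\theta_j^{-1}f_c\theta_j$ is $\rho$-negligible. Its image under the homomorphism above is the class of $f_c$.
\end{proof}

\subsection{A counting lemma}

The following is a form, for equations in a group, of the familiar fact that a second countable space has no uncountable left-separated subspace.

\begin{lemma}\label{counting lemma}
Consider a small action of a group $\Gamma$. For each $t\in[1,2]$, let $w_t$ be a word in $m$ variables with constants from $\Gamma$, and let $q_t\in\Gamma^m$. Suppose that
$$w_t(q_s)=1\qquad\text{whenever }t<s.$$
Then $w_t(q_t)$ acts trivially for some $t$.
\end{lemma}

\begin{proof}
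Let $\mathcal B$ be a base of cardinality less than $2^{\aleph_0}$. A \emph{condition} is a quadruple $(i,e,U,V)$ with $1\le i\le m$, $e=\pm1$ and $U,V\in\mathcal B$. A tuple \emph{satisfies} it if the $e$th power of its $i$th entry maps $U$ into $V$.

Suppose that every $w_t(q_t)$ acts nontrivially. Fix $t$ and a point $x$ moved by $w_t(q_t)$. Write $w_t(q_t)=f_k\cdots f_1$ letter by letter, and put $x_0=x$ and $x_l=f_l(x_{l-1})$. Choose $U_k\in\mathcal B$ containing $x_k$ but not $x$. Working backwards, choose $U_{l-1}\in\mathcal B$ containing $x_{l-1}$ with $f_l(U_{l-1})\subset U_l$. The letters that are variables give a finite set $S_t$ of conditions, which $q_t$ satisfies. If any tuple $q$ satisfies $S_t$, then $w_t(q)(x)\in U_k$, and so $w_t(q)\neq1$.

There are fewer than $2^{\aleph_0}$ finite sets of conditions. Hence $S_t=S_s$ for some $t<s$. Then $q_s$ satisfies $S_t$, so $w_t(q_s)\ne1$, a contradiction.
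\end{proof}

\section{Proof of Theorem \ref{main thm}}

We prove a slightly stronger statement, which is the one needed for the applications. Keep the notation of Proposition \ref{generation prop}.

\begin{theorem}\label{global thm}
Every small action of $P_\rho$ is trivial. Consequently, every small action of $G_0/\D$ is trivial.
\end{theorem}

This implies Theorem \ref{main thm}. Indeed, we may replace $M$ by the double of a compact neighborhood of $K$, and so assume that $M$ is closed. A flat germ is represented near $K$ by $\exp\circ\,u$, where $u$ vanishes to infinite order on $K$. Multiply $u$ by a cutoff function equal to $1$ near $K$, supported within distance $\delta$ of $K$, and with derivative $O(1/\delta)$. For small $\delta$ this gives a representative in $G_0$. So $\F(M,K)$ is a quotient of $G_0/\D$.

The second sentence of Theorem \ref{global thm} follows from the first and Proposition \ref{generation prop}. For the rest of this section, fix a small action $\psi:P_\rho\to\Homeo(X)$. Let $T_a$ denote translation of $\R^n$ by $a$ in the first coordinate. If $a$ is a sequence, $T_a$ denotes the corresponding sequence of translations. The main step is the following lemma.

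\begin{lemma}\label{translation lemma}
If $a=(a_j)$ is nonnegative and $\rho$-negligible, then $\psi(T_abT_a^{-1})=\psi(b)$ for all $b\in P_\rho$.
\end{lemma}

We postpone its proof, and first show how it forces $\psi$ to be trivial. The next lemma is a version of the usual displacement argument, as in \cite{Ep1}.

\begin{lemma}\label{abelian lemma}
The image of $\psi$ is abelian.
\end{lemma}

\begin{proof}
Let $b,b'\in P_\rho$, and choose $\sigma$ for them by Lemma \ref{scale lemma}. Take a smooth function $\beta\ge0$ supported in $(-1,1)$ with $\sum_{l\in\Z}\beta(s-l)=1$. Apply \eqref{frag} to $b_j$ and $b_j'$ with the four functions
$$\lambda_c(x)=\sum_{l\equiv c\ (\mathrm{mod}\ 4)}\beta(x_1/\sigma_j-l).$$
Their $k$th derivatives are $O(\sigma_j^{-k})$, so the factors are $\sigma$-negligible and lie in $P_\rho$. The factors of index $c$ are supported in the set where $x_1/\sigma_j\in(c-1,c+1)+4\Z$.

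Let $f$ be the factor of $b$ of index $c$, and $f'$ the factor of $b'$ of index $c'$. Choose $l\in\{0,1,2,3\}$ with $c+l\equiv c'+2\pmod4$. Then $T_{l\sigma}fT_{l\sigma}^{-1}$ and $f'$ have disjoint supports, so they commute. By Lemma \ref{translation lemma}, $\psi(f)$ commutes with $\psi(f')$. Hence $\psi(b)$ commutes with $\psi(b')$.
\end{proof}

Write $\exp Y$ for the time-one map of a complete vector field $Y$.

\begin{lemma}\label{flow lemma}
If $Y$ is a complete vector field on $\R^n$ and $A=\exp Y$, then $\psi(AbA^{-1})=\psi(b)$ for all $b\in P_\rho$.
\end{lemma}

\begin{proof}
Cutting off $Y$ outside a large ball does not change $AbA^{-1}$, so we may assume that $Y$ has compact support. Choose $\sigma$ for $b$ by Lemma \ref{scale lemma}, and let $m_j=1/\sigma_j$, an integer. The sequence $\tau_j=\exp(\sigma_jY)$ lies in $P_\rho$. Put
$$b_{j,i}=\tau_j^{\,i}\,b_j\,\tau_j^{-i}\quad(0\le i\le m_j),\qquad h_j=b_{j,0}\,b_{j,1}\cdots b_{j,m_j-1}.$$
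The conjugating maps lie in the compact family $\{\exp(sY):0\le s\le1\}$. So $\|b_{j,i}\|_k=O(\|b_j\|_k)$ uniformly in $i$. Since $m_j\|b_j\|_k\to0$, induction using \eqref{estimates} gives $\|h_j\|_k=O(m_j\|b_j\|_k)$. This is $\sigma$-negligible, and therefore $h\in P_\rho$. Finally,
$$h\cdot AbA^{-1}=b\cdot\tau h\tau^{-1},$$
because both sides have $j$th term $b_{j,0}\cdots b_{j,m_j}$. Apply $\psi$ and Lemma \ref{abelian lemma}.
\end{proof}

We also need the following consequence of Herman's theorem on perturbations of Diophantine rotations.

\begin{theorem}[Haller--Rybicki--Teichmann {\cite[Propositions 1 and 4]{HRT}}]\label{HRT thm}
Let $U=V=S^1$, or let $U,V$ be open balls in $\R^n$ with $\overline U\subset V$ and $n\ge2$. There are complete vector fields $Y_1,\dots,Y_m$ supported in $V$, and smooth maps $H_1,\dots,H_m$ from a neighborhood of the identity in $\Diff_c(U)$ to $\Diff_c(V)$, such that $H_i(\id)=\id$ and
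$$g=[H_1(g),\exp Y_1]\cdots[H_m(g),\exp Y_m].$$
\end{theorem}

Smoothness and neighborhoods are meant here in the sense of \cite{KM}. Restrict to diffeomorphisms supported in a fixed compact subset of $U$, and use the chart $g\mapsto g-\id$. Then $H_i$ is a smooth map on an open subset of a Fr\'echet space, so its derivative is jointly continuous \cite[3.18 and 4.11]{KM}. Integrating along segments, we find for each $k$ an $l$ such that $\|H_i(g)\|_k=O(\|g\|_l)$ as $g\to\id$. Thus \emph{each $H_i$ takes $\rho$-negligible sequences to $\rho$-negligible sequences}.

\boldhead{Proof of Theorem \ref{global thm} given Lemma \ref{translation lemma}}
Let $b\in P_\rho$. By Lemma \ref{flow lemma}, $\psi([h,\exp Y])=1$ for every $h\in P_\rho$ and every complete vector field $Y$. If $n\ge2$, Theorem \ref{HRT thm} writes $b$ as a product of such commutators, so $\psi(b)=1$.

For $n=1$ we unroll the circle, in the manner of Mather \cite{Ma}. After conjugating by an affine contraction, which Lemma \ref{flow lemma} allows, we may assume that $b$ is supported in $(\frac14,\frac34)$. Let $T=T_1$, and let $\tilde b$ be the extension of $b|_{[0,1]}$ that commutes with $T$. Apply Theorem \ref{HRT thm} on $\R/\Z$ and take the lifts close to the identity. This gives
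$$\tilde b=[h_1,A_1]\cdots[h_m,A_m].$$
Here $A_i$ is the time-one map of a periodic vector field, and $h_i$ is a sequence of diffeomorphisms commuting with $T$ such that $h_i-\id$ has $\rho$-negligible $C^k$ norms.

Choose a smooth function $\chi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For an integer $L\ge2$, set
$$h_i^L(x)=x+\chi(x)\chi(L-x)\,(h_i(x)-x),\qquad w^L=[h_1^L,A_1]\cdots[h_m^L,A_m].$$
Then $h_i^L\in P_\rho$, so $\psi(w^L)=1$. All letters in these words move points a bounded distance. Hence there is an integer $B\ge0$, independent of $j$ and $L$, such that the value of such a word at $x$ depends only on the $A_i$ and on the other letters restricted to $[x-B,x+B]$. It follows that
\begin{align*}
w^L&=\tilde b&&\text{on }[B+1,\,L-B-1],\\
w^{L+1}&=w^L&&\text{on }(-\infty,\,L-B-1],\\
w^{L+1}&=Tw^LT^{-1}&&\text{on }[B+2,\,\infty).
\end{align*}
Take $L=2B+4$ and $p=B+2$. Then $w^L$ is the identity near $p$. So $w^L=w_-w_+$, with $w_\pm\in P_\rho$ supported to the left and to the right of $p$. The three equalities give
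$$w^{L+1}=w_-\cdot T^pbT^{-p}\cdot Tw_+T^{-1}.$$
By Lemmas \ref{abelian lemma} and \ref{flow lemma}, $\psi(w^{L+1})=\psi(w^L)\psi(b)$. Therefore $\psi(b)=1$. \qed

\bigskip
We still have to prove Lemma \ref{translation lemma}. We use the following property of M\"obius transformations.

\begin{lemma}\label{mobius lemma}
For small $\alpha\ge0$ there are diffeomorphisms $p_1,p_2,p_3$ of $\R$, commuting with $T_1$, such that $p_i-\id$ has $C^k$ norm $O(\sqrt\alpha)$ for every $k$, and
$$[T_{1/2},p_1]\,[T_{1/2},p_2]\,[T_{1/2},p_3]=T_\alpha.$$
\end{lemma}

\begin{proof}
On the unit circle let $R(z)=-z$ and $\mu_v(z)=(z+v)/(1+\bar vz)$, for $|v|<1$. We have $R\mu_vR^{-1}=\mu_{-v}=\mu_v^{-1}$, and so
$$[R,\mu_{-w}]=\mu_w^2=\mu_{2w/(1+|w|^2)}.$$
Thus, for small $v$, the map $\mu_v$ is a commutator $[R,\mu_{-w}]$ with $w=O(|v|)$. For real $r$ and $v=\mu_{ir}(r)$, direct calculation gives
$$\mu_{-v}\,\mu_{ir}\,\mu_r(z)=\frac{1+ir^2}{1-ir^2}\,z.$$
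With $r^2=\tan(\pi\alpha)$, this is the rotation by $2\pi\alpha$, and $r,v=O(\sqrt\alpha)$. Now lift to $\R$, choosing the lifts of the three maps $\mu_{-w}$ close to the identity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{translation lemma}]
Choose $\sigma_j=2^{-u_j}$ for the sequence $a$ by Lemma \ref{scale lemma}. For $t\in[1,2]$ define a sequence of periods
$$\ell_j(t)=2^{-\lfloor tu_j\rfloor}.$$
Then $\sigma_j^2\le\ell_j(t)\le\sigma_j$. Since $u_j\to\infty$, we also have
\begin{equation}\label{divides}
\ell_j(t)/2\in\ell_j(s)\,\Z\quad\text{for large $j$, whenever }t<s.
\end{equation}

Apply Lemma \ref{mobius lemma} with $\alpha=a_j/\ell_j(t)$, and conjugate by multiplication by $\ell_j(t)$. Let the resulting maps act on the first coordinate of $\R^n$. We obtain sequences $p_{t,1},p_{t,2},p_{t,3}$ that commute with $T_{\ell(t)}$. The $C^k$ norms of $p_{t,i}-\id$ are $O(\ell_j(t)^{1/2-k}\sqrt{a_j})$, which is $\sigma$-negligible. By the lemma and by \eqref{divides},
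\begin{equation}\label{triangular}
\prod_{i=1}^3[T_{\ell(t)/2},\,p_{s,i}]=
\begin{cases}T_a&\text{if }s=t,\\ \id&\text{if }s>t.\end{cases}
\end{equation}

Let $C$ be a compact set containing the supports of all the $b_j$. Take a compactly supported smooth function $\eta$ equal to $1$ on a neighborhood of $C$, and put
$$z_t=\id+\eta\,(T_{\ell(t)/2}-\id),\qquad q_{t,i}=\id+\eta\,(p_{t,i}-\id).$$
These are elements of $P_\rho$. Let $q_t=(q_{t,1},q_{t,2},q_{t,3})$, and consider the words
$$w_t(y_1,y_2,y_3)=\big[\,[z_t,y_1][z_t,y_2][z_t,y_3],\ b\,\big].$$
All displacements tend to $0$. So, for large $j$, the product $v=\prod_i[z_t,q_{s,i}]$ agrees on $C$ with the left side of \eqref{triangular}. The conjugate $vbv^{-1}$ depends only on $v|_C$. Hence, in $P_\rho$,
$$w_t(q_t)=[T_a,b]\qquad\text{and}\qquad w_t(q_s)=1\ \text{ for }s>t.$$
Lemma \ref{counting lemma} now shows that $\psi([T_a,b])=1$. This proves the lemma, and with it Theorems \ref{global thm} and \ref{main thm}.
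\end{proof}

\section{Applications}

Let $W$ be a compact manifold with boundary, let $M$ be its double, and let $K=M\setminus\Int W$. Extension by the identity identifies $G^\infty(W)$ with $G(M,K)$, and then $\D=\Diff_c(\Int W)$. So Theorem \ref{global thm} applies to the identity component of $G^\infty(W)$ modulo $\Diff_c(\Int W)$.

\subsection{Proof of Theorem \ref{diagonal thm}}

Here $W=[0,1]$. The group $G^\infty$ is convex, so $G^\infty=G_0$. Let $\Phi:G^\infty\to\Homeo(N)$ be a homomorphism. By Theorem \ref{CM thm}, its restriction to $\D$ is topologically diagonal. The same embeddings define a topologically diagonal homomorphism $\Delta:G^\infty\to\Homeo(N)$ that agrees with $\Phi$ on $\D$. Since $\D$ is normal, the homeomorphism
$$c(g)=\Delta(g)^{-1}\Phi(g)$$
commutes with $\Delta(\D)$ for each $g\in G^\infty$.

We claim that $c(g)$ commutes with $\Delta(h)$ for every $h\in G^\infty$. Choose $f_k\in\D$ agreeing with $h$ on $[\frac1k,1-\frac1k]$. For each $x\in N$ we have $\Delta(f_k)(x)=\Delta(h)(x)$ for all large $k$. Applying this to $x$ and to $c(g)(x)$ proves the claim.

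It follows that $c(gh)=\Delta(h)^{-1}c(g)\Phi(h)=c(g)c(h)$. Thus $c$ is an action of $G^\infty/\D$ on $N$. It is trivial by Theorem \ref{global thm}, and so $\Phi=\Delta$. \qed

\subsection{Proof of Theorem \ref{continuity thm}}

We use the separating subgroup of a homomorphism, as in \cite{RS}. Passing to commutators to remove a central ambiguity is a classical device, in the spirit of \cite{vdW}.

Let $\phi:G^\infty(W)\to H$ be weakly continuous on $\D$. By \cite{Gu} we may assume that $H$ is second countable, and after completion that it is Polish. Since $G_0$ is open, it is enough to prove continuity on $G_0$. We may also assume that $\phi(G_0)$ is dense in $H$.

Theorem \ref{global thm} has two consequences. First, \emph{$\phi(\D)$ is dense in $H$}. Indeed, its closure is normal, and the induced homomorphism from $G_0/\D$ to the Polish group $H/\overline{\phi(\D)}$ is trivial. Second, \emph{$G_0$ is perfect}. Indeed, $\D$ is perfect \cite{Th,Ep2}, and a nontrivial abelian quotient of $G_0/\D$ would have a nontrivial homomorphism to $\R/\Z$.

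Let $S\subset H$ be the set of limits of sequences $\phi(g_k)$ with $g_k\to\id$ in $G_0$. It is a closed subgroup. If $f\in\D$ and $g_k\to\id$, the commutators $[g_k,f]\in\D$ tend to the identity, and for large $k$ they are supported in a fixed compact subset of $\Int W$. So $\phi([g_k,f])\to1$. Thus $S$ commutes with $\phi(\D)$, and by density $S$ is central in $H$.

The induced homomorphism $G_0\to H/S$ has closed graph. To see this, suppose that $g_k\to g$ and $\phi(g_k)s_k\to h$, with $s_k\in S$. Choose $f_k\to\id$ with $\phi(f_k)$ so close to $s_k$ that $\phi(g_kf_k)\to h$. Then $\phi(g)^{-1}h\in S$, as required. A homomorphism between Polish groups with closed, or even analytic, graph is Borel and hence continuous \cite[14.12 and 9.10]{Ke}. So $G_0\to H/S$ is continuous.

Since $S$ is central, the commutator map of $H$ descends to a continuous map $(H/S)^2\to H$. Therefore $(f,g)\mapsto\phi([f,g])$ is continuous on $G_0^2$. Let $\pi_m:G_0^{2m}\to G_0$ be the product of $m$ commutators. Both $\pi_m$ and $\phi\circ\pi_m$ are continuous. As $G_0$ is perfect, the graph of $\phi|_{G_0}$ is the union of the images of the maps $(\pi_m,\phi\circ\pi_m)$. It is thus analytic, and $\phi$ is continuous. \qed

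\section{Flat germs of finite regularity do act}\label{finite sec}

The proof of Theorem \ref{main thm} loses arbitrarily high powers of the distance to $K$. The following elementary observation shows that infinite tangency cannot be replaced by tangency of finite order.

\begin{proposition}
Let $2\le r<\infty$, and let $G^r$ be the group of $C^r$ diffeomorphisms of $[0,1]$ with the same $r$-jet as the identity at $0$ and $1$. There is a nontrivial homomorphism $G^r\to\R$ that depends only on the germ at $0$. In particular, there is a homomorphism $G^r\to\Diff_c(\R)$ that is not topologically diagonal.
\end{proposition}

\begin{proof}
Let $g=\id+u$ and $h=\id+v$ lie in $G^r$. Near $0$ we have $u'(x)=O(x^{r-1})$ and $v(x)=O(x^r)$, so
$$gh(x)-x=v(x)+u(x+v(x))=u(x)+v(x)+O(x^{2r-1}).$$
Since $2r-1\ge r+1$, the map $g\mapsto g-\id$ is a homomorphism to the real vector space of germs of functions at $0$, modulo those that are $O(x^{r+1})$. It is nonzero on an element with germ $x+x^{r+1/2}$. Compose it with a linear functional that does not vanish on this element, and then with a nontrivial compactly supported smooth flow on $\R$. The resulting action is nontrivial but not faithful, so it is not topologically diagonal.
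\end{proof}

\end{document}
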